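\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}

\title[Optimal uniform bounds]
{Optimal uniform bounds for a thermo-diffusive system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K57, 35B45, 35C06, 80A25}
\keywords{thermo-diffusive system, uniform bound, optimal constant,
self-similar flame, Lewis number}

\begin{document}

\begin{abstract}
We consider the thermo-diffusive system in $\R^d$ when the thermal
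diffusivity $\kappa$ exceeds the fuel diffusivity $\nu$. We bound the
temperature uniformly in time with no lower bound on the nonnegative reaction
rate, and with an upper bound only on a sequence of unit intervals. Under the
stronger hypotheses of a recent theorem of Wang \cite{W26a}, we give the
constant explicitly and show that none of its terms can be lowered in order.
For rates of exponential growth and data of large size $K$, the highest
possible temperature has the exact order
$K^{\kappa/\nu}(\log K)^{d(\kappa-\nu)/(2\nu)}$. The lower bound comes from
exact self-similar converging flames, which we construct in every dimension
and for all $\kappa>\nu$.
\end{abstract}

\maketitle

\section{Introduction and main results}

We ask how hot a solution of the thermo-diffusive system
\begin{equation}\label{eq:system}
 \begin{aligned}
 u_t&=\nu\Delta u-q,\\
 v_t&=\kappa\Delta v+q,\qquad q=ug(v),
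 \end{aligned}
 \qquad (t,x)\in(0,\infty)\times\R^d,
\end{equation}
can become. Here $d\ge1$, the unknowns $u$ and $v$ stand for fuel and
temperature, and $g$ is the rate at which the fuel burns. Our standing
assumptions are
\begin{equation}\label{eq:data}
 0\le u_0,v_0\le K
\end{equation}
for some $K>0$, and
\begin{equation}\label{eq:g}
 g\in C^1([0,\infty)),\qquad g\ge0.
\end{equation}

Write $G_s(x)=(4\pi s)^{-d/2}e^{-|x|^2/(4s)}$ and $P_sf=G_s*f$. The fuel
equation gives $0\le u\le K$ and
\begin{equation}\label{eq:budget}
 \int_0^TP_{\nu\sigma}q(T-\sigma)\,d\sigma=P_{\nu T}u_0-u(T)\le K.
\end{equation}
The heat released is the same integral with $\kappa$ in place of $\nu$. For
$\kappa\le\nu$, Martin and Pierre \cite{MP92} compared the two kernels and
bounded $v$ by a multiple of $K$, whatever the rate. No such comparison holds
in the case
\[
 0<\nu<\kappa,
\]
which we assume from now on. We put $\rho_*=\kappa/(\kappa-\nu)$.

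For power rates, Collet and Xin \cite{CX96} showed that the temperature grows
at most like $\log\log t$. Herrero, Lacey, and Vel\'azquez \cite{HLV98}
obtained global solutions for rates up to $e^v$. Bounds independent of time
were proved for subexponential rates by La, Roquejoffre, and Ryzhik
\cite{LRR24}, under positivity conditions on the rate and the data. Leontev
and Ryzhik \cite{LR26} reduced these positivity conditions to
\begin{equation}\label{eq:liminf}
 \liminf_{s\to\infty}g(s)>0.
\end{equation}
Wang \cite[Theorem~1.1]{W26a} then proved a uniform bound under
\eqref{eq:liminf} and $g(s)\le c_2\exp(Zs^\rho)$ with $\rho<\rho_*$. He later
showed that $g(s)=\exp(s^\rho)$ produces blow-up for every $\rho>\rho_*$ when
$d=1$ and $\kappa/\nu$ is close to one \cite{W26b}. Douaifia and Abdelmalek
\cite{DA26} treated $\rho<\rho_*$ on bounded convex domains with Neumann
conditions. They do not need \eqref{eq:liminf}, because on such a domain the
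two heat kernels are comparable at large times.

These results leave two questions in the whole space: whether
\eqref{eq:liminf} is needed, and how large the bound really is. To answer
them, define
\begin{equation}\label{eq:Psi}
 \Psi(N)=\bigl[(e+N)\log^{d/2}(e+N)\bigr]^{1/\rho_*},\qquad N\ge0.
\end{equation}
Below, $\sup v$ is taken over all $t\ge0$ and $x\in\R^d$.

\begin{theorem}[Uniform bound]\label{thm:main}
Let $d\ge1$ and $0<\nu<\kappa$, and assume \eqref{eq:data}--\eqref{eq:g}.
\begin{enumerate}
\item[(i)] If
\begin{equation}\label{eq:sparse}
 \liminf_{s\to\infty}\ \frac{(\log s)^{d/2}}{s^{\rho_*}}\,
 \log^+\max_{[s,s+1]}g=0,
\end{equation}
then the solution of \eqref{eq:system} is global and
$\sup v\le C(d,\nu,\kappa,g,K)$.
\item[(ii)] Let $0<\rho<\rho_*$, $Z>0$, $\vartheta\ge0$, and $0<h\le c_2$. If
\begin{equation}\label{eq:class}
 g(s)\le c_2\exp(Zs^\rho)\quad(s\ge0),\qquad g(s)\ge h\quad(s>\vartheta),
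\end{equation}
then, with $C=C(d,\nu,\kappa,\rho)$,
\begin{equation}\label{eq:explicit}
 \sup v\le C\Bigl\{\vartheta+K\Psi\Bigl(\log\frac{c_2}h\Bigr)+M_*\Bigr\},
 \qquad M_*:=K\Psi(ZK^\rho)^{\rho_*/(\rho_*-\rho)}.
\end{equation}
\end{enumerate}
\end{theorem}

Part (i) removes \eqref{eq:liminf} from the theorem of \cite{W26a}, so the
rate may tend to zero arbitrarily fast. It also admits growth faster than
every $\exp(s^\rho)$ with $\rho<\rho_*$. Outside a sequence of unit intervals,
which may be arbitrarily sparse, it places no restriction on $g$.

For $1\le g(s)\le e^s$ and $K\ge2$, part (ii) reads
\begin{equation}\label{eq:FK}
 \sup v\le CK\Psi(K)^{\kappa/\nu}
 \asymp K^{\kappa/\nu}(\log K)^{d(\kappa-\nu)/(2\nu)}.
\end{equation}
This order is attained, logarithm included, by increasing rates whose
logarithmic derivative is as close as we please to that of the
Frank--Kamenetskii law $e^s$.

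\begin{theorem}[Optimality]\label{thm:sharp}
Let $d\ge1$, $0<\nu<\kappa$, and $0<\varepsilon<1$. There is
$c=c(d,\nu,\kappa,\varepsilon)>0$ such that for every $K>0$ one can find
$g\in C^\infty([0,\infty))$ with
\begin{equation}\label{eq:nearFK}
 g(0)=1,\qquad 1-\varepsilon\le g'/g\le1,
\end{equation}
and smooth radial data satisfying \eqref{eq:data}, for which
\[
 \sup v\ge cK\Psi(K)^{\kappa/\nu}.
\]
One rate satisfying \eqref{eq:nearFK} can be used for a whole sequence
$K\to\infty$.
\end{theorem}

After $u$ and $v$ are divided by $K$, the number $K$ plays the role of an
activation energy. In the near-equidiffusional regime, Langlois and Marion
\cite{LM00} bounded the temperature independently of that energy. By
Theorem~\ref{thm:sharp}, the class \eqref{eq:nearFK} admits no such bound at
any fixed Lewis number $\kappa/\nu>1$. Rescaling the examples gives the
following converse to \eqref{eq:explicit}.

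\begin{corollary}[The best constant]\label{cor:best}
With the parameters of Theorem~\ref{thm:main}(ii), let $\cM$ be the supremum
of $\sup v$ over all data and rates satisfying \eqref{eq:data}, \eqref{eq:g},
and \eqref{eq:class}. There is $c=c(d,\nu,\kappa,\rho)>0$ such that
\[
 \cM\ge c\,\vartheta+cK\Psi\Bigl(\log\frac{c_2}h\Bigr)+
 \begin{cases}
 cM_*,&0<\rho\le1,\\
 cK\Psi(ZK\vartheta^{\rho-1})^{\kappa/\nu},&1<\rho<\rho_*.
 \end{cases}
\]
For every $0<\rho<\rho_*$, estimate \eqref{eq:explicit} becomes false if $M_*$
is replaced by a function of $K$ and $Z$ that is $o(M_*)$ as
$ZK^\rho\to\infty$.
\end{corollary}

Thus for $\rho\le1$ the bound \eqref{eq:explicit} is exact, up to a constant
factor, for all values of the parameters. For $\rho>1$ we do not obtain a
matching lower bound when $\vartheta$ is negligible compared with $M_*$. We
also do not prove the lower bound for the single rate $e^s$, and
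\eqref{eq:sparse} does not cover $\exp(s^{\rho_*})$.

The function $\Psi$ has the following heuristic meaning. Suppose that a flame
sits on the sphere $|x|=m\sqrt{T-t}$, with $m$ large. In one unit of the time
$-\log(T-t)$, the center loses a fraction of order $m^de^{-m^2/(4\nu)}$ of its
fuel, while its temperature rises by about $Km^de^{-m^2/(4\kappa)}$. The fuel
lasts for $N$ units if $m^de^{-m^2/(4\nu)}\approx1/N$, and the total rise is
then about $K\Psi(N)$. Sources on shrinking spheres were proposed as a
mechanism for blow-up in \cite{HLV98}.

For the upper bound we test the equations against a backward heat kernel, as
in \cite{CX96}, and follow the scalar function
$E(\sigma)=P_{\kappa\sigma}v(T-\sigma)(x_0)$. At each scale $\sigma$, the
temperature stays within $O(K)$ of $E(\sigma)$ on most of the Gaussian mass.
Consequently $g$ needs to be known on only two intervals. A lower bound on one
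interval, of length comparable to $K$, prevents $E$ from crossing it at large
scales. An upper bound on a second interval shows that, when $v$ first crosses
it, $E$ is already high at a definite small scale. Between these scales $E$
gains at most $CK\Psi(N)$, where $N$ is the logarithm of their ratio. The
lower bound on the first interval requires no hypothesis: either $g$ is
positive there, or it has a zero, which is itself a barrier for $v$.

For the lower bound we replace $e^s$ by $(1-as)^{-1/a}$ with $a$ small. The
system then has a scaling symmetry that allows the fuel to decay slowly, and
the converging flame becomes an exact self-similar solution. Its profile
equations are close to those of the reference profiles in \cite{W26b}. Those
profiles are approximate solutions of the evolution problem, and their use
requires a stability analysis. Ours are exact, so a degree argument and a
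crude comparison suffice, for every $d$ and every $\kappa>\nu$.

Section~2 contains the estimates for $E$, and Section~3 constructs the
profile. The three results above are deduced in Section~4. Unless stated
otherwise, $c$ and $C$ are positive constants depending only on $d,\nu,\kappa$,
and $\asymp$ denotes comparability up to such constants. Solutions are
understood in the sense of the following standard lemma.

\begin{lemma}[Local theory {\cite[Lemma~1.2]{W26a}}]\label{lem:local}
Under \eqref{eq:data}--\eqref{eq:g}, system \eqref{eq:system} has a maximal
nonnegative mild solution on $[0,T_{\max})$, unique among those bounded on
compact time intervals. For $t>0$ it is classical and continuous in $t$ with
values in $L^\infty$, and $u\le K$. If $v$ is bounded on
$[0,T_{\max})\times\R^d$, then $T_{\max}=\infty$.
\end{lemma}

\section{Gaussian averages and the two-interval estimate}

In this section $(u,v)$ is the maximal solution, and only
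\eqref{eq:data}--\eqref{eq:g} are assumed. We use the elementary bounds
\begin{equation}\label{eq:heat}
 \|\nabla^jP_sf\|_\infty\le C s^{-j/2}\|f\|_\infty\quad(j\le4),
 \qquad \Delta G_s\ge-\frac d{2s}G_s,
\end{equation}
and we set
\[
 \beta=\frac1{4\nu}-\frac1{4\kappa}.
\]
The first lemma is a fixed-time counterpart of the space-time BMO estimate in
\cite{LRR24}.

\begin{lemma}[Concentration about the average]\label{lem:osc}
There is $C_1$ such that, for $0\le t<T_{\max}$, $s>0$, and $x\in\R^d$,
\[
 \int_{\R^d}G_s(x-y)\,|v(t,y)-P_sv(t,x)|\,dy\le C_1K.
\]
\end{lemma}

\begin{proof}
The sum $w=u+v$ solves $w_t-\kappa\Delta w=-(\kappa-\nu)\Delta u$, so
\[
 P_sw(t)=P_{s+\kappa t}w(0)
 -(\kappa-\nu)\int_0^t\Delta P_{s+\kappa r}u(t-r)\,dr.
\]
Differentiating and using \eqref{eq:heat}, we get
$|\nabla^jP_sw|\le CKs^{-j/2}$ for $j=1,2$. The same bounds hold for $v=w-u$.
In particular,
\[
 |\partial_tP_sw|=|\nu\Delta P_su+\kappa\Delta P_sv|\le CK/s.
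\]
If $\kappa t\ge s$, then $q\ge0$ gives
\[
 v(t)\ge P_sv(t-s/\kappa)\ge P_sw(t-s/\kappa)-K\ge P_sv(t)-CK.
\]
If $\kappa t<s$, then $P_sv(t)\le P_sw(0)+CK\le CK$, and again
$v(t)\ge P_sv(t)-CK$. Together with the gradient bound, this shows that
\[
 v(t,y)-P_sv(t,x)\ge-CK\bigl(1+|x-y|/\sqrt s\bigr).
\]
The left side has mean zero for the measure $G_s(x-y)\,dy$. The integral of
its modulus is therefore twice that of its negative part.
\end{proof}

Fix $0<T<T_{\max}$ and a point of $\R^d$, which we translate to the origin.
For $0<\sigma\le T$, let $d\mu_\sigma=G_{\kappa\sigma}(x)\,dx$ and
\[
 E(\sigma)=\int v(T-\sigma)\,d\mu_\sigma,\qquad
 Y(\sigma)=\int u(T-\sigma)\,d\mu_\sigma,\qquad
 Q(\sigma)=\int q(T-\sigma)\,d\mu_\sigma.
\]
Then $E(T)\le K$ and $0\le Y\le K$. The equations and \eqref{eq:heat} give
\begin{equation}\label{eq:EY}
 E'=-Q\le0,\qquad
 Y'=Q+(\kappa-\nu)\Delta P_{\kappa\sigma}u(T-\sigma)(0)
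 \ge Q-\frac d{2\sigma}Y.
\end{equation}

The next proof compares the present fuel with a $\kappa$-average of the
earlier fuel. This idea comes from the fuel-loss estimate of \cite{LR26}; see
\cite[Section~4]{W26a}.

\begin{lemma}[Large scales]\label{lem:large}
There is $L=L(d,\nu,\kappa)\ge3$ such that, if $\theta\ge0$ and $g\ge h>0$ on
$[\theta,\theta+LK]$, then
\[
 E(\sigma)\le\theta+LK\qquad\text{for }2d/h\le\sigma\le T.
\]
\end{lemma}

\begin{proof}
Let $B_\sigma=\{x:|v(T-\sigma,x)-E(\sigma)|>LK/3\}$. By Lemma~\ref{lem:osc},
$\mu_\sigma(B_\sigma)\le3C_1/L$. Put $n=1+\rho_*$, and extend $Y$ by the value
$K$ to $\sigma>T$. We claim that, if $L$ is large,
\begin{equation}\label{eq:bad}
 \int_{B_\sigma}u(T-\sigma)\,d\mu_\sigma\le\frac12Y(n\sigma).
\end{equation}
This is clear when $n\sigma>T$. Otherwise let $r=\rho_*\sigma$, so that
$u(T-\sigma)\le P_{\nu r}u(T-n\sigma)$ and $2\kappa\sigma+\nu r=\kappa n\sigma$.
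By the Cauchy--Schwarz inequality and the identity
$G_s^2=(8\pi s)^{-d/2}G_{s/2}$,
\[
 \int_{B_\sigma}G_{\nu r}(x-z)\,d\mu_\sigma(x)
 \le\mu_\sigma(B_\sigma)^{1/2}
      \bigl[(G_{\kappa\sigma}*G_{\nu r}^2)(z)\bigr]^{1/2}
 \le CL^{-1/2}G_{\kappa n\sigma}(z).
\]
Integration against $u(T-n\sigma,z)$ proves \eqref{eq:bad}.

Suppose that the lemma fails. Since $E$ is continuous and nonincreasing and
$E(T)\le K$, there are $2d/h\le\sigma_1<\sigma_2\le T$ with
\[
 E(\sigma_1)=\theta+\tfrac23LK,\qquad E(\sigma_2)=\theta+\tfrac13LK,
 \qquad \int_{\sigma_1}^{\sigma_2}Q\,d\sigma=\tfrac13LK.
\]
For $\sigma\in[\sigma_1,\sigma_2]$ and $x\notin B_\sigma$, the temperature lies
in $[\theta,\theta+LK]$, so $u\le q/h$. With \eqref{eq:bad} we obtain
$Y(\sigma)\le Q(\sigma)/h+\frac12Y(n\sigma)$. Thus
$J=\int_{\sigma_1}^{\sigma_2}Y\,d\sigma/\sigma$ satisfies
\[
 J\le\frac{LK}{6d}+\frac12(J+K\log n),
 \qquad\text{that is,}\qquad J\le\frac{LK}{3d}+K\log n.
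\]
Integrating the inequality for $Y'$ in \eqref{eq:EY} now gives
\[
 \frac{LK}3\le K+\frac d2J\le K+\frac{LK}6+\frac d2K\log n,
\]
which is impossible for $L>6+3d\log n$.
\end{proof}

For the intermediate scales we use the cone decomposition of
\cite[Section~2]{W26a}, with a transition layer of unit width in the variable
$|x|^2/\sigma$. On bounded convex domains, a related estimate with any power
of the logarithm larger than $1/\rho_*$ is proved in \cite[Theorem~2.3]{DA26}.

\begin{lemma}[Intermediate scales]\label{lem:middle}
For $0<\sigma_1\le\sigma_2\le T$,
\[
 E(\sigma_1)-E(\sigma_2)\le CK\Psi\bigl(\log(\sigma_2/\sigma_1)\bigr).
\]
\end{lemma}

\begin{proof}
Take a smooth $\psi:\R\to[0,1]$ that vanishes on $(-\infty,0]$ and equals one
on $[1,\infty)$. For $m\ge1$, let
$\Phi(\sigma,x)=G_{\kappa\sigma}(x)\,\psi(|x|^2/\sigma-m^2)$. Then
$G_{\kappa\sigma}-\Phi\le Ce^{\beta m^2}G_{\nu\sigma}$. By \eqref{eq:budget},
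this part of the kernel contributes at most $CKe^{\beta m^2}$ to
$\int_{\sigma_1}^{\sigma_2}Q\,d\sigma$.

For the other part, differentiation gives
\[
 \Phi+\sigma|\partial_\sigma\Phi|+\sigma|\Delta\Phi|
 \le C\frac{|x|^2}{\sigma}G_{\kappa\sigma}(x)\one_{\{|x|^2\ge m^2\sigma\}},
\]
and the right side has spatial integral at most $Cm^de^{-m^2/(4\kappa)}$. Put
$N=e+\log(\sigma_2/\sigma_1)$. We insert
$q(T-\sigma)=(\partial_\sigma+\nu\Delta)[u(T-\sigma)]$, integrate by parts, and
use $0\le u\le K$ to find
\[
 \int_{\sigma_1}^{\sigma_2}\!\int_{\R^d}\Phi\,q(T-\sigma)\,dx\,d\sigma
 \le CKNm^de^{-m^2/(4\kappa)}.
\]
Altogether,
\[
 E(\sigma_1)-E(\sigma_2)\le CKe^{\beta m^2}\bigl(1+Nm^de^{-m^2/(4\nu)}\bigr).
\]
Choose $m^2=1+4\nu\log(N\log^{d/2}N)$. The last factor is then bounded, and
the lemma follows because $4\nu\beta=1/\rho_*$.
\end{proof}

\begin{proposition}[Two-interval estimate]\label{prop:two}
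There is $C_0=C_0(d,\nu,\kappa)\ge1$ with the following property. Let
$\theta\ge0$ and $b,\ell,h,H>0$. Suppose that
\[
 g\ge h\ \text{ on }[\theta,\theta+LK],\qquad g\le H\ \text{ on }[b,b+\ell],
\]
and that
\begin{equation}\label{eq:gap}
 b\ge\theta+C_0K\Psi\Bigl(\log^+\frac{KH}{\ell h}\Bigr).
\end{equation}
Then the solution is global and $v\le b+\ell$.
\end{proposition}

\begin{proof}
Note that $b\ge K$. If the conclusion fails, Lemma~\ref{lem:local} provides a
first time $T\in(0,T_{\max})$ at which $\|v(T)\|_\infty=b+\ell$. After a
translation, $v(T,0)\ge b+\frac34\ell$. Up to time $T$, the function
$z=(v-b)_+$ satisfies $0\le z\le\ell$, $z(0)=0$, and
$z_t-\kappa\Delta z\le KH$ in distributions. Hence
\[
 \tfrac34\ell\le\int z(T-\sigma)\,d\mu_\sigma+KH\sigma,
 \qquad 0<\sigma\le T.
\]
The choice $\sigma=T$ shows that $T>\sigma_1:=\ell/(4KH)$. The choice
$\sigma=\sigma_1$ then shows that $v(T-\sigma_1)>b$ on a set of
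$\mu_{\sigma_1}$-measure at least $\frac12$. By Lemma~\ref{lem:osc},
\[
 E(\sigma_1)\ge b-2C_1K.
\]
Let $\sigma_2=\min\{T,\max\{\sigma_1,2d/h\}\}$. Either Lemma~\ref{lem:large}
applies to $\sigma_2$, or $\sigma_2=T$. In both cases
$E(\sigma_2)\le\theta+LK$. Since
$1\le\sigma_2/\sigma_1\le\max\{1,8dKH/(\ell h)\}$, Lemma~\ref{lem:middle}
yields
\[
 b\le\theta+CK\Psi\Bigl(\log^+\frac{KH}{\ell h}\Bigr).
\]
This contradicts \eqref{eq:gap} when $C_0>C$.
\end{proof}

\section{A self-similar converging flame}

Let $m$ be a large real parameter, and set
\[
 a=m^de^{-m^2/(4\nu)},\qquad k=m^{-d}e^{m^2/(4\kappa)},\qquad
 \gamma(s)=(1-as)^{-1/a}\quad(s<1/a).
\]
Then $\log k\asymp\log(1/a)\asymp m^2$, and
\begin{equation}\label{eq:ak}
 ak=e^{-\beta m^2},\qquad
 \frac1a=k\,(km^d)^{(\kappa-\nu)/\nu}\asymp k\Psi(k)^{\kappa/\nu}.
\end{equation}
The logarithmic derivative $\gamma'/\gamma=1/(1-as)$ lies in $[\frac23,2]$ for
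$|s|\le1/(2a)$.

For $0\le t<1$, write $\sigma=1-t$ and
$\Theta_t(s)=(1-\sigma^a)/a+\sigma^as$. We have
\begin{equation}\label{eq:Theta}
 1-a\Theta_t(s)=\sigma^a(1-as),\qquad
 \gamma(\Theta_t(s))=\frac{\gamma(s)}\sigma,\qquad
 \partial_t\Theta_t(s)=\sigma^{a-1}(1-as).
\end{equation}
Let $\omega_j(y)=y^{d-1}e^{-y^2/(4j)}$ for $j\in\{\nu,\kappa\}$. The radial form
of the operator $j\Delta-\frac12y\cdot\nabla$ is
$f\mapsto j\omega_j^{-1}(\omega_jf')'$. Therefore the pair
\begin{equation}\label{eq:ansatz}
 u^*=\sigma^aU\bigl(|x|/\sqrt\sigma\bigr),\qquad
 v^*=\Theta_t\bigl(\phi(|x|/\sqrt\sigma)\bigr)
\end{equation}
solves \eqref{eq:system} with rate $\gamma$ provided that $U'(0)=\phi'(0)=0$ and
\begin{equation}\label{eq:profile}
 \nu(\omega_\nu U')'=\omega_\nu\bigl(\gamma(\phi)-a\bigr)U,\qquad
 \kappa(\omega_\kappa\phi')'=\omega_\kappa\bigl(1-a\phi-U\gamma(\phi)\bigr).
\end{equation}
Negative temperatures are allowed for now and will be removed by a shift.

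\begin{proposition}[Existence of the profile]\label{prop:profile}
There are $c_3>0$ and $C_3\ge1$ such that, for all large $m$, system
\eqref{eq:profile} has a solution on $[0,e^{c_3/a}]$ with $U'(0)=\phi'(0)=0$,
$|\phi|\le1/(2a)$, and
\begin{equation}\label{eq:profilebounds}
 0<U\le C_3k,\qquad
 -C_3(k+\log^+y)\le\phi(y)\le C_3k-c_3\log^+y.
\end{equation}
The functions $U(|x|)$ and $\phi(|x|)$ are smooth.
\end{proposition}

We shoot from the origin with the two parameters $A=U(0)\ge0$ and
$p=\phi(0)$, writing $U=Af$. Let $\hat f$ and $\hat\phi$ be the projections of
$f$ onto $[0,2]$ and of $\phi$ onto $[-\frac1{2a},\frac1{2a}]$. Set
\[
 W=1-a\hat\phi\in\bigl[\tfrac12,\tfrac32\bigr],\qquad
 \lambda=\gamma(\hat\phi)\in\bigl[(\tfrac23)^{1/a},2^{1/a}\bigr],
\]
and consider the truncated problem
\begin{equation}\label{eq:shoot}
 \begin{aligned}
 \nu\omega_\nu(y)f'(y)&=\int_0^y\omega_\nu(\lambda-a)\hat f,
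   &\qquad f(0)&=1,\\
 \kappa\omega_\kappa(y)\phi'(y)&=\int_0^y\omega_\kappa(W-A\lambda\hat f),
   &\phi(0)&=p.
 \end{aligned}
\end{equation}
The nonlinearities are bounded and globally Lipschitz, and
$\omega_j(y)^{-1}\int_0^y\omega_j$ is locally bounded on $[0,\infty)$. Picard
iteration gives a unique solution on $[0,\infty)$. It depends continuously on
$(A,p)$, locally uniformly in $y$. By dominated convergence,
\[
 F_1(A,p)=\int_0^\infty\omega_\nu(\lambda-a)\hat f,\qquad
 F_2(A,p)=\int_0^\infty\omega_\kappa(W-A\lambda\hat f)
\]
are continuous. We look for a common zero of $F_1$ and $F_2$.

For $\omega\in\{\omega_\nu,\omega_\kappa\}$ and $y,s\ge1$, we shall use
\begin{equation}\label{eq:gauss}
 \int_y^\infty\omega\asymp\frac{\omega(y)}y,\qquad
 \int_1^y\frac1\omega\le\frac C{y\omega(y)},\qquad
 \omega(s)\asymp\omega(y)\ \text{ if }|s-y|\le\frac1y.
\end{equation}
Three facts hold for all $(A,p)$ once $m$ is large. First,
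$\nu\omega_\nu f'\ge-2a\int_0^y\omega_\nu$, so
$\min_{[0,y]}f\ge1-Ca/(y\omega_\nu(y))$ for $y\ge1$. Since $m\omega_\nu(m)=a$,
there is a constant $C_4$ such that
\begin{equation}\label{eq:fhalf}
 f\ge\tfrac12\ \text{ on }[0,m_1+1/m],\qquad m_1:=m-C_4/m.
\end{equation}
Second,
\begin{equation}\label{eq:cold}
 \lambda\le a/2\ \text{ on }[0,1/a]\quad\Longrightarrow\quad F_1<0,
\end{equation}
because in that case \eqref{eq:fhalf} gives
$F_1\le-ca+C2^{1/a}e^{-c/a^2}$. Third,
\begin{equation}\label{eq:positive}
 F_1=0\quad\Longrightarrow\quad f>0\ \text{ on }[0,\infty).
\end{equation}
Indeed, $f$ solves a linear second-order equation, so $f'(y_0)<0$ at a first
zero $y_0$. Then $f<0$ beyond $y_0$, and $F_1=\nu\omega_\nu(y_0)f'(y_0)<0$.

Define $p_1\in(-\frac1{2a},0)$ by $\gamma(p_1)=a$. The proof of the next lemma
shows that almost all of the burning takes place beyond $m_1$. This forces an
upper bound on $A$.

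\begin{lemma}[Location of the flame]\label{lem:flame}
There is $C_5=C_5(d,\nu,\kappa)\ge1$ such that the following holds for every
$D\ge1$ and all $m$ large enough in terms of $D$. If
\[
 0\le A\le Dk,\qquad p\le p_1,\qquad F_1=0,\qquad F_2\ge0,
\]
then $A\le C_5k$, and $\lambda\le a^2$ on $[0,2]$.
\end{lemma}

\begin{proof}
The constants below do not depend on $D$. From $F_1=0$ and \eqref{eq:fhalf},
\begin{equation}\label{eq:mass}
 \int_0^\infty\omega_\nu\lambda\hat f=a\int_0^\infty\omega_\nu\hat f\asymp a.
\end{equation}
From $F_2\ge0$ we get
$\kappa\omega_\kappa\phi'\ge-\frac32\int_y^\infty\omega_\kappa$, so
$\phi'\ge-C$ on $[1,\infty)$. Thus $\lambda\ge c\lambda(y)$ on $[y,y+1/m]$ for
$y\ge1$. Restrict the first integral in \eqref{eq:mass} to this interval and
use \eqref{eq:gauss} and \eqref{eq:fhalf}. Since
$\omega_\nu\ge\omega_\nu(m)=a/m$ on $[1,m]$, the result is
\begin{equation}\label{eq:lambdabound}
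 \omega_\nu\lambda\le Cam\quad\text{and}\quad\lambda\le Cm^2
 \qquad\text{on }[1,m_1].
\end{equation}

On $[0,1]$ we have $\phi'\le C$, hence $\lambda\le Ca$ and
$A\lambda\hat f\le CDak\le\frac12$. Therefore $\phi'\ge0$ on $[0,1]$. Put
\[
 I(y)=A\int_0^y\omega_\kappa\lambda\hat f,\qquad
 c_*=\frac14\int_0^1\omega_\kappa.
\]
As $\omega_\kappa=e^{\beta y^2}\omega_\nu$, identity \eqref{eq:ak} gives
\begin{equation}\label{eq:I}
 I(y)\le De^{-\beta(m^2-y^2)}\,\frac1a\int_0^y\omega_\nu\lambda\hat f.
\end{equation}
Let $z$ be the largest point of $[0,m_1]$ with $I(z)\le c_*$. By
\eqref{eq:mass} and \eqref{eq:I}, $z\ge m/2$. On $[1,z]$, equation
\eqref{eq:shoot} gives $\kappa\omega_\kappa\phi'\ge2c_*-I\ge c_*$. Hence $\phi$
is nondecreasing on $[0,z]$, and
\[
 \phi(z)-\phi(z-m^{-2})\ge e^{cm^2}.
\]
Since $\lambda(z)\le Cm^2$, the upper truncation of $\phi$ is inactive on
$[0,z]$. It follows that
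\begin{equation}\label{eq:lambdasmall}
 \lambda\le\max\Bigl\{(\tfrac23)^{1/a},\,
      Cm^2\exp\bigl(-\tfrac23e^{cm^2}\bigr)\Bigr\}\le a^2
 \qquad\text{on }[0,z-m^{-2}],
\end{equation}
which contains the second assertion.

Using \eqref{eq:lambdasmall}, and \eqref{eq:lambdabound} on $[z-m^{-2},z]$, we
obtain
\[
 \int_0^z\omega_\nu\lambda\hat f\le Ca^2+Ca/m\le Ca/m.
\]
By \eqref{eq:I}, $I(z)\le CD/m<c_*$, so $z=m_1$. Comparison with
\eqref{eq:mass} now shows that $\int_{m_1}^\infty\omega_\nu\lambda\hat f\ge ca$.
Finally, $F_2\ge0$ gives
\[
 C\ge\int_0^\infty\omega_\kappa W
 \ge A\int_{m_1}^\infty\omega_\kappa\lambda\hat f
 \ge cAa\,e^{\beta m_1^2}\ge cA/k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:profile}]
Take $D=2C_5$ and consider $F=F_1+iF_2$ on the rectangle
$[0,Dk]\times[p_0,p_1]$. On $[0,1/a]$, the derivative $\phi'$ has an upper bound
independent of $(A,p)$. By \eqref{eq:cold}, we can therefore choose $p_0<p_1$
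so that $F_1<0$ on the side $p=p_0$. Together with Lemma~\ref{lem:flame}, this
shows that $F$ avoids the ray $i[0,\infty)$ on the three sides $p=p_0$, $A=Dk$,
and $p=p_1$. On the side $A=0$ we have $F_2>0$. At the corner $(0,p_1)$ the
function $\phi$ is strictly increasing, so $\lambda>a$ for $y>0$ and $F_1>0$.

Follow $\arg F$ around the boundary, starting at $(0,p_1)$ with a value in
$(0,\pi/2)$. Along $A=0$ it stays in $(0,\pi)$, and it reaches $(0,p_0)$ with a
value in $(\pi/2,\pi)$. Along the other three sides it stays in
$(\pi/2,5\pi/2)$. Its total change is thus $2\pi$, and $F$ has a zero $(A,p)$
in the rectangle. We fix this zero.

We have $0<A\le C_5k$, and $f>0$ by \eqref{eq:positive}. On $[0,2]$, the bound
$\lambda\le a^2$ gives $f\le1$ and $|\phi'|\le C$. Let $S=A\lambda\hat f$ and
$J_j(y)=\omega_j(y)^{-1}\int_y^\infty\omega_jS\ge0$. Because $F=0$, each
integral in \eqref{eq:shoot} equals minus the corresponding integral over
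$(y,\infty)$. By \eqref{eq:gauss}, for $y\ge1$,
\begin{equation}\label{eq:flux}
 \nu Af'\le-J_\nu+\frac{CaA}y,\qquad
 -\frac Cy\le\kappa\phi'\le J_\kappa-\frac cy.
\end{equation}
Let $R=e^{c_3/a}$ with $c_3\le1$ small. The first inequality gives $f\le2$ on
$[0,2R]$ and, since $f>0$, also $\int_1^{2R}J_\nu\le CA$. By Fubini's theorem
and \eqref{eq:gauss},
\[
 \int_1^{2R}J_\nu\ge c\int_2^{2R}\frac{S(s)}s\,ds,\qquad
 \int_2^RJ_\kappa\le C\int_2^{2R}\frac{S(s)}s\,ds+CA\,2^{1/a}e^{-cR^2},
\]
where the last term accounts for $s>2R$. Hence $\int_2^RJ_\kappa\le Ck$, and
\eqref{eq:flux} yields
\begin{equation}\label{eq:phidiff}
 -C-C\log^+y\le\phi(y)-p\le Ck-c\log^+y,\qquad 0\le y\le R,
\end{equation}
with constants independent of $c_3$.

By \eqref{eq:cold}, there is $y_0\le1/a\le R$ with $\lambda(y_0)>a/2$. Then
$\phi(y_0)\ge-\frac32\log(2/a)\ge-k$, and \eqref{eq:phidiff} gives $p\ge-Ck$.
Also $p\le p_1<0$. This proves \eqref{eq:profilebounds} for $U=Af$. Since
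$ak\to0$, we have $|\phi|\le Ck+Cc_3/a\le1/(2a)$ on $[0,R]$ if $c_3$ is small
and $m$ is large. Both truncations are therefore inactive on $[0,R]$, and
$(U,\phi)$ solves \eqref{eq:profile}. Smoothness follows from elliptic
regularity.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Suppose first that $g(s_0)=0$ for some $s_0\ge K$. Then $v-s_0$ solves a
linear heat equation whose potential $u\,(g(v)-g(s_0))/(v-s_0)$ is bounded on
compact time intervals. Hence $v\le s_0$, and the solution is global.

Otherwise $h=\min_{[K,K+LK]}g$ is positive. Let $s_n\to\infty$ realize
\eqref{eq:sparse}, and put $H_n=\max\{1,\max_{[s_n,s_n+1]}g\}$. Then
\[
 \log^+\frac{KH_n}h=o\bigl(s_n^{\rho_*}(\log s_n)^{-d/2}\bigr),
 \qquad\text{so}\qquad
 \Psi\Bigl(\log^+\frac{KH_n}h\Bigr)=o(s_n).
\]
For some $n$ depending only on $d,\nu,\kappa,g,K$, Proposition~\ref{prop:two}
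applies with $\theta=K$, $b=s_n$, $\ell=1$, and $H=H_n$. It gives $v\le s_n+1$.

(ii) Constants may now depend on $\rho$. We use
$\Psi(x+y)\le C(\Psi(x)+\Psi(y))$ and $\Psi(xy)\le C\Psi(x)\Psi(y)$. Write
$\cZ=ZK^\rho$ and $X=M_*/K\ge1$. Since $\log(e+\cZ X^\rho)\le C\log(e+\cZ)$,
\[
 \Psi(ZM_*^\rho)=\Psi(\cZ X^\rho)\le C\Psi(\cZ)X^{\rho/\rho_*}=CX.
\]
For $b\ge M_*$, it follows that
\[
 \frac Kb\,\Psi\bigl(Z(2b)^\rho\bigr)
 \le C\,\frac{M_*}b\,\Psi\bigl((b/M_*)^\rho\bigr).
\]
The right side tends to zero as $b/M_*\to\infty$, because $\rho<\rho_*$. In
Proposition~\ref{prop:two}, take $\theta=\vartheta$, $\ell=K\le b$, and
$H=c_2\exp(Z(2b)^\rho)$. Once $b/M_*$ exceeds a constant, the right side of
\eqref{eq:gap} is at most $\vartheta+CK\Psi(\log(c_2/h))+b/2$. Thus
\eqref{eq:gap} holds when $b$ is a large constant multiple of the expression
in braces in \eqref{eq:explicit}, and then $v\le2b$.
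\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $K$ in a bounded range, take $g=e^s$, $u_0=0$, and $v_0=K$. For large $K$
we cut off the solution \eqref{eq:ansatz} so far from the origin that even a
crude bound on the growth of perturbations is sufficient.

Fix $0<\delta\le\min\{c_3,\log2\}$ with $e^{-3\delta}>1-\varepsilon$. We work on
the interval $0\le t\le t_*:=1-e^{-\delta/a}$, where
$\frac12\le\sigma^a\le1$. Let $R_0=e^{Bk}$, with a constant
$B=B(d,\nu,\kappa)$ chosen below. We take $m$ large in terms of $B$ and
$\delta$. Since $ak\to0$, we have $2R_0/\sqrt\sigma\le e^{c_3/a}$, so
$(u^*,v^*)$ is defined for $|x|\le2R_0$. If $B$ is large,
\eqref{eq:profilebounds} gives
\begin{equation}\label{eq:farcold}
 \phi\le-2k\qquad\text{on }[R_0/2,e^{c_3/a}].
\end{equation}
Choose a smooth nondecreasing $\chi:[0,\infty)\to[0,2R_0]$ that is eventually
constant and satisfies $\chi(y)=y$ on $[0,R_0]$. Set
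\[
 u_0(x)=U(\chi(|x|)),\qquad v_0(x)=\phi(\chi(|x|)).
\]
Then $0\le u_0\le C_3k$ and $|v_0|\le C_6k$, where $C_6$ depends on $B$.

Let $(u,v)$ solve \eqref{eq:system} with these data and with the capped rate
\[
 \tilde\gamma(t,v)=\gamma\bigl(\min\{v,\Theta_t(2C_3k)\}\bigr).
\]
By \eqref{eq:Theta}, both $\tilde\gamma$ and its Lipschitz constant in $v$ are at
most $e^{Ck}/\sigma$. The solution therefore exists on $[0,t_*]$, with
\[
 0\le u\le C_3k,\qquad -C_6k\le v\le C_6k+C_3ke^{Ck}/a.
\]
The function $v^*$ lies below the cap, $|v^*|\le2/a$, and $1/a$ is at most a
power of $k$. Hence there is $C_7$, independent of $B$, such that for large $m$
the number $\Lambda=e^{C_7k}$ has the following property. In
$\{|x|\le R_0\}$, the errors $e_1=|u-u^*|$ and $e_2=|v-v^*|$ are at most
$\Lambda$ and satisfy, by Kato's inequality,
\[
 (\partial_t-\nu\Delta)e_1\le\frac\Lambda\sigma(e_1+e_2),\qquad
 (\partial_t-\kappa\Delta)e_2\le\frac\Lambda\sigma(e_1+e_2).
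\]
They vanish there at $t=0$. The function
\[
 \zeta(t,x)=\Lambda\sigma^{-2\Lambda}
   \exp\Bigl((d+1)\kappa t+\sqrt{1+|x|^2}-R_0\Bigr)
\]
satisfies $(\partial_t-j\Delta)\zeta\ge2\Lambda\zeta/\sigma$ for
$j\in\{\nu,\kappa\}$, and $\zeta\ge\Lambda$ on $|x|=R_0$. The comparison
principle for cooperative systems gives $e_1,e_2\le\zeta$. For $|x|\le R_0/2$,
\[
 \log\zeta\le C_7k+\frac{2\delta}ae^{C_7k}+C-\frac12e^{Bk},
\]
which is negative if $B>C_7$ and $m$ is large. Thus
\begin{equation}\label{eq:close}
 |v-v^*|\le1\qquad\text{for }|x|\le R_0/2,\quad0\le t\le t_*.
\end{equation}
In particular $v\le\Theta_t(C_3k+2)$ in this region, which is below the cap.

In the region $|x|\ge R_0/2$, compare $v$ with $\bar v(t)=\Theta_t(-k)$. By
\eqref{eq:farcold} and \eqref{eq:close}, $v\le\bar v$ on the parabolic boundary.
Since $\gamma(-k)\le e^{-2k/3}$, formula \eqref{eq:Theta} gives
\[
 \bar v'\ge\frac1{2\sigma}\ge\frac{C_3k\,\gamma(-k)}\sigma
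 \ge u\,\tilde\gamma(t,\bar v).
\]
Hence $v\le\bar v$ there. The cap is never reached, so $(u,v)$ solves
\eqref{eq:system} with the rate $\gamma$ on $[0,t_*]\times\R^d$. By
\eqref{eq:close},
\begin{equation}\label{eq:hot}
 v(t_*,0)\ge\frac{1-e^{-\delta}}a-C_3k-1\ge\frac\delta{4a}.
\end{equation}

It remains to normalize. On the interval $[-C_6k,\Theta_{t_*}(2C_3k)]$, which
contains the range of $v$, we have $e^{-\delta}<\gamma'/\gamma<e^{2\delta}$ for
large $m$. The pair $e^{2\delta}(u,v+C_6k)$ is nonnegative, its data are at most
$C_8k$ for a constant $C_8$, and it solves \eqref{eq:system} with
$g(s)=\gamma(e^{-2\delta}s-C_6k)$. On an interval $[0,s_*]$ containing the range
of the new temperature, $1-\varepsilon<g'/g<1$. Extend $g$ smoothly from this
interval to $[0,\infty)$, keeping these inequalities. Multiplying $g$ by a
positive constant amounts to a parabolic rescaling of $(t,x)$, so we may arrange
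$g(0)=1$. Given a large $K$, choose $m$ with $C_8k=K$. Then \eqref{eq:hot} and
\eqref{eq:ak} prove the first assertion.

For the second, take such examples $(g_n,u_n,v_n)$, with data bounds $K_n$ and
intervals $[0,s_{*,n}]$, choosing $K_{n+1}\ge K_n+s_{*,n}+1$. Prescribe
$(\log g)'(s)=(\log g_n)'(s-K_n)$ on $[K_n,K_n+s_{*,n}]$, interpolate $(\log g)'$
smoothly within $[1-\varepsilon,1]$, and set $g(0)=1$. After a parabolic
rescaling, $(u_n,v_n+K_n)$ solves \eqref{eq:system} with this rate on the time
interval of the construction, and its data are at most $2K_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:best}]
Constants may depend on $\rho$. For $\alpha>0$, let
$M(\alpha)=cK\Psi(\alpha K)^{\kappa/\nu}$, where $c$ is the constant of
Theorem~\ref{thm:sharp} for $\varepsilon=\frac12$. Since
$\kappa/\nu=\rho_*/(\rho_*-1)$,
\begin{equation}\label{eq:Malpha}
 \bigl(M(\alpha)/K\bigr)^{\rho_*-1}\asymp\alpha K\log^{d/2}(\alpha K)
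 \qquad\text{for }\alpha K\ge2.
\end{equation}
Apply Theorem~\ref{thm:sharp} with $\alpha K$ in place of $K$, and divide $u$ and
$v$ by $\alpha$. Given $0<M\le M(\alpha)$, multiply the logarithmic derivative of
the resulting rate by a smooth cutoff that equals one on $[0,M]$ and zero on
$[2M,\infty)$. We obtain a nondecreasing rate $g$, constant on $[2M,\infty)$,
such that
\[
 1\le g(s)\le\exp\bigl(\alpha\min\{s,2M\}\bigr).
\]
By uniqueness, the solution with this rate still has $\sup v\ge M$. By
parabolic scaling, $\cM\ge M$ as soon as some positive multiple of $g$ satisfies
\eqref{eq:class}. Also $\cM\ge K$, so each term involving $\Psi$ needs to be
considered only when its argument is large. We make four choices.

If $\vartheta>0$, take $M=\vartheta/2$, $\alpha$ large, and the rate
$hg/g(\vartheta)$. This gives $\cM\ge\vartheta/2$.

In the other three choices $M=M(\alpha)$. Determine $\alpha$ by
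$2\alpha M=N:=\log(c_2/h)$, and use the rate $hg$, which lies between $h$ and
$c_2$. By \eqref{eq:Malpha}, $(M/K)^{\rho_*}\asymp N\log^{d/2}N$. Thus
$\cM\ge cK\Psi(N)$.

If $\rho\le1$, determine $\alpha$ by $\alpha(2M)^{1-\rho}=Z$. Then
$\alpha\min\{s,2M\}\le Zs^\rho$, so $hg$ is admissible. By \eqref{eq:Malpha},
$(M/K)^{\rho_*-\rho}\asymp\cZ\log^{d/2}\cZ$ with $\cZ=ZK^\rho$. Thus
$\cM\ge cM_*$.

If $\rho>1$ and $\vartheta>0$, take $\alpha=Z\vartheta^{\rho-1}$. Then
$\alpha s\le Zs^\rho$ for $s\ge\vartheta$, so $hg/g(\vartheta)$ is admissible, and
$\cM\ge cK\Psi(ZK\vartheta^{\rho-1})^{\kappa/\nu}$. This completes the lower
bound.

The last assertion follows for $\rho\le1$ by taking $h=c_2$ and $\vartheta=0$.
For $\rho>1$, take $h=c_2$ and $\vartheta=\eta M_*$ with $\eta\in(0,1)$ fixed.
When $\cZ$ is large in terms of $\eta$, the fourth choice and \eqref{eq:Malpha}
give
\[
 \cM\ge c\,\eta^{(\rho-1)/(\rho_*-1)}M_*,
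\]
with $c$ independent of $\eta$. The improved form of \eqref{eq:explicit} would
give $\cM\le C\eta M_*+o(M_*)$ as $\cZ\to\infty$. Since $\rho<\rho_*$, the two
bounds are incompatible for small $\eta$.
\end{proof}

\end{document}
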